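\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\ch{\operatorname{ch}}
\newcommand\xp{\mathring{\mathrm{ch}}}
\newcommand\set[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp bounds on 3-dynamic coloring parameters for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{3-dynamic coloring} of a graph, adjacent vertices have different colors and each vertex $v$ has neighbors of at least $\min\{3,d(v)\}$ colors. For every surface other than the sphere, we determine the maximum 3-dynamic chromatic number, choosability, and paint number of the graphs that embed in it: all three equal the larger of 10 and the Heawood number. On the torus, the projective plane, and the Klein bottle, every connected graph except the Petersen graph is 3-dynamically 9-paintable, and this is also sharp. Finally, we show that planar graphs are 3-dynamically 8-colorable, which is the case $r=3$ of a conjecture of Song, Fan, Chen, Sun, and Lai.
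\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. A proper coloring of a graph $G$ is \emph{$r$-dynamic} if the neighborhood of each vertex $v$ receives at least $\min\{r,d(v)\}$ colors; the notion is due to Montgomery~\cite{montgomery}. We write $\chi_r(G)$ for the least number of colors in such a coloring. We write $\ch_r(G)$ for the least $k$ such that an $r$-dynamic coloring can be chosen from any assignment of lists of size $k$. The online form of list coloring, due to Schauz~\cite{schauz} and Zhu~\cite{zhu}, gives a third parameter.

\begin{definition}
Each vertex of $G$ starts with $k$ tokens. In round $i$, Lister \emph{marks} some uncolored vertices (at least one) and takes a token from each. Painter gives color $i$ to some of the marked vertices and \emph{rejects} the others. Painter loses if a vertex is left uncolored with no tokens. If Painter can always finish with an $r$-dynamic coloring, then $G$ is \emph{$r$-dynamically $k$-paintable}. The least such $k$ is the \emph{$r$-dynamic paint number} $\xp_r(G)$.
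\end{definition}

Always $\chi_r(G)\le\ch_r(G)\le\xp_r(G)$. The \emph{Euler genus} of a surface is twice its number of handles if it is orientable, and its number of crosscaps otherwise. The \emph{Heawood number} for Euler genus $g$ is
\[ h(g)=\left\lfloor\frac{7+\sqrt{1+24g}}2\right\rfloor. \]

For $r=2$, Kim, Lee, and Park~\cite{KLP} proved $\ch_2(G)\le5$ for planar graphs, and Chen et al.~\cite{CFLSS} proved $\ch_2(G)\le h(g)$ on the other orientable surfaces.

For $r=3$, the problem contains that of coloring squares of subcubic graphs. Thomassen~\cite{thomassen} and Hartke, Jahanbekam, and Thomas~\cite{HJT} proved $\chi_3(G)\le7$ for subcubic planar graphs. For connected subcubic graphs other than the Petersen graph, Cranston and Kim~\cite{CK} proved $\ch_3(G)\le8$, and Cranston and Rabern~\cite{CR} proved $\xp_3(G)\le8$.

With no restriction on degrees, Loeb, Mahoney, Reiniger, and Wise~\cite{LMRW} proved $\xp_3(G)\le10$ for toroidal graphs. Wei and Chen~\cite{WC}, working with lists, lowered the bound to 9 for planar graphs; see~\cite{GU} for a recent account. For higher genus there are general bounds that are linear in $r$ on each surface~\cite{GoU,LMRW}. The authors of~\cite{LMRW} asked for tight bounds when $r=3$, and they asked whether $\chi_r$ and $\xp_r$ have the same maximum on a given surface. Our main result answers both questions for $r=3$ on all surfaces but the sphere.

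\begin{theorem}\label{thm:main}
If $G$ embeds in a surface of Euler genus $g$, then
\[\chi_3(G)\le\ch_3(G)\le\xp_3(G)\le\max\{10,h(g)\}.\]
\end{theorem}

In particular, the bound 10 holds up to four handles or nine crosscaps. Theorem~\ref{thm:main} is sharp, already for $\chi_3$, on every surface other than the sphere. The Petersen graph embeds in each such surface, and it needs 10 colors because it is cubic with diameter 2. When $h(g)>10$, the complete graph $K_{h(g)}$ embeds by the Map Color Theorem~\cite{ringel}.

On the torus, the Petersen graph turns out to be the only connected extremal example.

\begin{theorem}\label{thm:torus}
If $G$ embeds in a surface of Euler genus at most $2$, and no component of $G$ is the Petersen graph, then $\xp_3(G)\le9$.
\end{theorem}

This is sharp on the torus, the projective plane, and the Klein bottle. To see this, attach a pendant edge to a vertex $u$ of the Petersen graph. Two of the ten original vertices can share a color only if both are neighbors of $u$. The three original neighbors of $u$ need at least two colors, so nine colors are needed in all.

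Song, Fan, Chen, Sun, and Lai~\cite{SFCSL} conjectured bounds on $\chi_r$ for planar graphs, including $\chi_r(G)\le r+5$ for $3\le r\le7$. Their conjecture was known for $r\le2$ (see~\cite{GU}), and we prove the next case.

\begin{theorem}\label{thm:plane}
If $G$ is a planar graph, then $\chi_3(G)\le8$.
\end{theorem}

We do not know whether 8 can be replaced by 7, so the exact maximum on the sphere remains open.

In Section~\ref{sec:framework}, we state a stronger theorem that is suited to induction and give a procedure for removing vertices. In Section~\ref{sec:reducible}, we use it to restrict a minimal counterexample. Sections~\ref{sec:torus} and~\ref{sec:general} complete the proofs of Theorems~\ref{thm:torus} and~\ref{thm:main} by discharging. Section~\ref{sec:plane}, which can be read on its own, proves Theorem~\ref{thm:plane}.

\section{Framework for Reducibility Arguments}\label{sec:framework}

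As in~\cite{LMRW}, when we delete a vertex we add edges among its neighbors to force different colors on them. We keep track of these edges, since they do not help their own ends to see more colors.

\begin{definition}
A \emph{system} $(H,R,\rho)$ consists of a graph $H$, a set $R\subseteq E(H)$, and a function $\rho\colon V(H)\to\set{0,2,3}$. Edges in $R$ are \emph{real} and the others are \emph{virtual}. The set of \emph{real neighbors} of $v$, those joined to $v$ by real edges, is $N_R(v)$. A vertex $v$ is \emph{free}, \emph{half}, or \emph{full} when $\rho(v)$ is 0, 2, or 3, respectively. We require that
\begin{itemize}
\item $\sigma(v):=|N_R(v)|-\rho(v)\ge0$ for every $v$;
\item a full vertex is on no virtual edge, and a half vertex is on at most two.
\end{itemize}
A \emph{solution} is a proper coloring of $H$ with at least $\rho(v)$ colors on $N_R(v)$ for every $v$. A component is \emph{exceptional} if it is a Petersen graph whose vertices are all full.
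\end{definition}

Degrees, neighbors, and cycles refer to all of $H$ unless we say otherwise. A graph gives a system in which all edges are real, with $\rho(v)=\min\{3,d(v)\}$ if $d(v)\ge2$ and $\rho(v)=0$ otherwise. Its solutions are the 3-dynamic colorings. Hence Theorems~\ref{thm:main} and~\ref{thm:torus} follow from the next statement.

\begin{theorem}\label{thm:system}
Let $(H,R,\rho)$ be a system such that $H$ embeds in a surface of Euler genus $g$. Painter can produce a solution with $k$ tokens on each vertex if
\begin{enumerate}
\item $k\ge\max\{10,h(g)\}$, or
\item $k=9$, $g\le2$, and no component is exceptional.
\end{enumerate}
\end{theorem}

Fix $k$ and a system. We will remove vertices one at a time, recording what remains to be done.

\begin{definition}
A \emph{state} is a pair $(X,\tau)$, where $X\subseteq V(H)$ and $\tau$ assigns to each $u\in V(H)$ an integer with $0\le\tau(u)\le|N_R(u)\cap X|$. A \emph{solution} of the state is a proper coloring of $H[X]$ with at least $\tau(u)$ colors on $N_R(u)\cap X$ for every $u\in V(H)$. The state is \emph{winnable} if Painter can produce a solution with $k$ tokens on each vertex of $X$.

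To \emph{remove} $v\in X$ \emph{serving} a set $A\subseteq N_R(v)$, delete $v$ from $X$ and decrease $\tau(u)$ by 1 for each $u\in A$ with $\tau(u)>0$. We say that $v$ \emph{skips} the vertices of $N_R(v)-A$.
\end{definition}

Note that a vertex may be served or skipped after it has itself been removed. Sequences of removals start from $(V(H),\rho)$. They produce states as long as each $u$ is skipped at most $\sigma(u)$ times, which is no restriction when $u$ is free.

Every state with $|X|\le k$ is winnable, since Painter can color exactly one vertex in each round. The following lemma refines the strategy of~\cite{LMRW} of playing on a smaller graph first.

\begin{lemma}\label{lem:remove}
Suppose that removing $v$ serving $A$ turns the state $(X,\tau)$ into the state $(X',\tau')$. Let $N(v)\cap X'\subseteq K\subseteq X'$. For $u\in A$, let $p(u)\ge0$ be an integer such that every solution of $(X',\tau')$ has at least $\tau'(u)-p(u)$ colors on $N_R(u)\cap K$. If
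\begin{equation}\label{eq:cost}
|K|+\sum_{u\in A}p(u)\le k-1
\end{equation}
and $(X',\tau')$ is winnable, then $(X,\tau)$ is winnable.
\end{lemma}

\begin{proof}
On $X'$, Painter follows a winning strategy. For $u\in A$, a \emph{$u$-round} is a round in which this strategy colors a vertex of $N_R(u)\cap X'$ but no vertex of $K$. When $v$ is marked, Painter rejects it if a vertex of $K$ is being colored, or if the round is one of the first $p(u)$ $u$-rounds for some $u\in A$. Otherwise Painter colors $v$. Thus $v$ is rejected at most $k-1$ times, and the coloring is proper.

Let $u\in A$. If the color of $v$ does not appear on $N_R(u)\cap X'$, then $N_R(u)\cap X$ has at least $\tau'(u)+1$ colors. Otherwise $v$ was colored in a $u$-round preceded by at least $p(u)$ others. These rounds put at least $p(u)+1$ colors on $N_R(u)\cap X$, none of which appears on $K$. With the colors on $N_R(u)\cap K$, we again have at least $\tau'(u)+1$.
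\end{proof}

We call $p(u)$ the \emph{price} of $u$ and the left side of~\eqref{eq:cost} the \emph{cost} of the removal. The removal is \emph{legal} if~\eqref{eq:cost} holds. By default $K=N(v)\cap X'$, and to \emph{watch} a vertex is to add it to $K$.

\begin{rem}\label{rem:price}
We use the following prices without further comment.
\begin{itemize}
\item Price 2 is always allowed.
\item Price 1 is allowed if $u$ is not full, if $u$ has been served before, or if $u$ has a neighbor in $K$.
\item Price 0 is allowed if $N_R(u)\cap K$ contains two adjacent vertices, or if $N_R(u)\cap X'\subseteq K$.
\end{itemize}
For the last case of price 1, recall that all edges at a full vertex are real.
\end{rem}

To apply induction, we turn a state $(X,\tau)$ obtained by one or more removals back into a system. For each removed vertex $z$ with $\tau(z)\ge2$, choose a set $T(z)$ of $\tau(z)$ vertices in $N_R(z)\cap X$. Starting from $H[X]$, add all missing edges inside each $T(z)$ as virtual edges. In place of $\rho$, use $\tau$ with each value 1 replaced by 0. We call the result the \emph{completion} of the state. Every solution of the completion is a solution of the state.

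The completion embeds in any surface in which $H$ does. Indeed, consider the subgraph of $H$ consisting of $H[X]$ and the edges from each $z$ to $T(z)$. In it the vertices $z$ are pairwise nonadjacent and have degree 2 or 3. Each can therefore be replaced by an edge or a triangle drawn alongside its incident edges.

We say that the state is \emph{closed} if the sets $T(z)$ can be chosen so that the completion is a system.

\begin{rem}\label{rem:closed}
The state is closed if, for each $z$, both ends of every new edge inside $T(z)$ were served by $z$. This holds because each $T(z)$ adds at most two edges at any vertex. A full vertex that is served once becomes half, and any other served vertex becomes free.
\end{rem}

\section{Reducibility Arguments}\label{sec:reducible}

From here through Section~\ref{sec:general}, fix a surface and a value of $k$ for which Theorem~\ref{thm:system} fails. Choose a counterexample $(H,R,\rho)$ with $n=|V(H)|$ minimum and, subject to this, with $\sum_v\rho(v)$ minimum. Then $H$ is connected. The real neighbors of a half vertex are pairwise nonadjacent, since otherwise making that vertex free would not change the solutions. By Lemma~\ref{lem:remove}, no winnable state can be reached by legal removals.

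\begin{lemma}\label{lem:closed}
If $k\ge10$, then every closed state is winnable. If $k=9$, then a closed state is winnable provided that its completion has no exceptional component, and this proviso holds whenever at most one removed vertex has skipped any vertex.
\end{lemma}

\begin{proof}
Only the last assertion does not follow at once from minimality. Let $P$ be an exceptional component of the completion. Its vertices are full and were never served, so every edge of $H$ leaving $P$ goes to a removed vertex that skipped a vertex of $P$. Hence all these edges go to one vertex $v$. Let $U=N(v)\cap V(P)$, which is nonempty, and choose $U_0\subseteq U$ of size $\min\{3,|U|\}$.

We start again from $(V(H),\rho)$ and remove the vertices of $P$, with two vertices $w_1,w_2$ first and those of $U_0$ last. Except as stated below, each vertex serves its three neighbors in $P$ at price 0, taking $K$ to consist of $v$ and the remaining vertices of $P$. The vertices of $U_0$ also serve $v$. Each removal after the first two costs at most 8.

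Choose $u_1\in U_0$, and let $w_1\notin U_0$ be a neighbor of $u_1$ in $P$. Let $w_1$ skip $u_1$, and leave the other two neighbors of $u_1$ in $P$ out of $K$. Since $P$ has girth 5, the prices are unaffected, and the cost is 8.

If $|U|=1$, let $w_2$ be at distance 2 from $u_1$ in $P$, and leave $v$ out of $K$. If $|U|\ge2$, we may choose $u_1$ and a second vertex $u_2\in U_0$ so that $u_2$ has at most one neighbor in $U_0$. Let $w_2\notin U_0\cup\set{w_1}$ be a neighbor of $u_2$ in $P$. Let it skip $u_2$, and leave the other neighbors of $u_2$ in $P$ out of $K$. In both cases the cost is at most 8.

Each $u_i$ has degree 4 and is skipped once, and $v$ is skipped at most $\sigma(v)$ times. We reach a closed state whose completion is $H-V(P)$. This graph is connected, and $v$ is not full in the completion. So the state is winnable, a contradiction.
\end{proof}

In the proofs below, we reach a contradiction by giving legal removals that end in a state covered by Lemma~\ref{lem:closed}. Unless we give another reason, the state is closed by Remark~\ref{rem:closed}.

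A vertex $v$ is \emph{tight} if it is not free and $\sigma(v)=0$. A vertex that is not tight may be skipped at least once.

\begin{lemma}\label{lem:tight}
If $k\ge10$, then no vertex is tight. If $k=9$, then every tight vertex is full, has degree $3$, has only full neighbors, and lies on no cycle of length at most $4$.
\end{lemma}

\begin{proof}
Remove a tight vertex $v$ serving all its real neighbors. The cost is at most $4+4$ if $v$ is half, and at most $3+6$ if $v$ is full. In the latter case it drops to at most 8 if $v$ has a neighbor that is not full or lies on a triangle. The same holds if $v$ lies on a 4-cycle, by watching the opposite vertex.
\end{proof}

A real neighbor $u$ of $v$ is \emph{cheap} for $v$ if $u$ is not full or $uv$ lies on a triangle.

\begin{lemma}\label{lem:single}
Let $v$ be a vertex with no tight neighbor.
\begin{enumerate}
\item[(a)] If $v$ has $t$ cheap neighbors, then $d(v)\ge k-2\rho(v)+\min\{t,\rho(v)\}$.
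\item[(b)] If a vertex $x\ne v$ is adjacent to $t$ real neighbors of $v$, then $d(v)\ge k-2\rho(v)-1+\min\{t,\rho(v)\}$.
\item[(c)] If $v$ is full and $H[N(v)]$ contains a path $abc$, then $d(v)\ge k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), remove $v$ serving a set $T(v)$ of $\rho(v)$ real neighbors with least prices, watching $x$ in (b). For (c), remove $v$ serving $a$ and $c$ at price 1 each, and take $T(v)=\set{a,b,c}$. In each case the cost must be at least $k$.
\end{proof}

These two lemmas show that $H$ has minimum degree at least 3. Fix an embedding of $H$ of minimum Euler genus; it is cellular (see~\cite{MT}). Faces of length at most 5 are bounded by cycles. Writing $\ell(f)$ for the length of a face $f$, Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_v(d(v)-6)+\sum_f(2\ell(f)-6)\le6(g-2).
\end{equation}
A \emph{corner} is an occurrence of a vertex on a facial walk. Let $q(v)$ be the number of corners at $v$ in faces of length at least 4. If $m\ge1$ edges at $v$ lie on no triangle, then
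\begin{equation}\label{eq:q}
q(v)\ge\min\{m+1,d(v)\}.
\end{equation}

\begin{lemma}\label{lem:half}
A free vertex has degree at least $k$. A half vertex $v$ has $d(v)\ge k-4$ and $q(v)\ge d(v)-4$. Moreover, $q(v)\ge d(v)-2$ if $d(v)=k-3$, and $q(v)\ge d(v)-1$ if $d(v)=k-4$.
\end{lemma}

\begin{proof}
Every triangular corner at a half vertex uses one of its virtual edges, so $q(v)\ge d(v)-4$. Free and half vertices have no tight neighbors, so the rest follows from Lemma~\ref{lem:single}(a) and~\eqref{eq:q}.
\end{proof}

\subsection{Nine tokens}
In this subsection $k=9$. Once some neighbor of a tight vertex has been removed or served, the tight vertex can be removed, serving all three of its neighbors, at cost at most 8. We call this \emph{clearing} it.

\begin{lemma}\label{lem:tightnbrs}
No vertex of degree at most $4$ has exactly two tight neighbors. No vertex of degree at most $5$ on a triangle has exactly one tight neighbor.
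\end{lemma}

\begin{proof}
Remove such a vertex $v$ serving its tight neighbors, at cost at most 8, and then clear those neighbors. In the first case $\tau(v)=1$. In the second case $\tau(v)=2$, and we let $T(v)$ consist of the other two vertices of the triangle, which are not tight.
\end{proof}

\begin{lemma}\label{lem:path}
There is no path on four tight vertices.
\end{lemma}

\begin{proof}
Let $avwc$ be such a path, with vertex set $S$. Suppose first that $a$ and $c$ have no common neighbor. Let $X=V(H)-S$, let $j_u=|N(u)\cap S|$, and let $\tau(u)=\rho(u)-j_u$. This state arises from removals without skips, so it is closed and winnable by Lemma~\ref{lem:closed}.

Let $J$ be the graph on $S$ joining the pairs at distance at most 2 in $H$. It is $K_4$ minus the edge $ac$. Hladk\'y, Kr\'al', and Schauz~\cite{HKS} proved that if a connected graph has a block that is neither complete nor an odd cycle, then Painter can color it properly when each vertex has as many tokens as its degree. This applies to $J$.

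Painter follows a winning strategy on $X$. Call $s\in S$ \emph{blocked} in a round if, for some $u\in N(s)$, either $u\in X$ is being colored, or the round is one of the first $3-j_u$ in which a vertex of $N(u)\cap X$ is colored. The number of such rounds is at most
\[ |N(s)\cap X|+\sum_{u\in N(s)}(3-j_u)=9-|N(s)\cap S|-\sum_{u\in N(s)}(j_u-1)\le9-d_J(s). \]
Painter rejects blocked vertices and treats the other marked vertices of $S$ as a move in the game on $J$. Each $s$ is rejected at most $d_J(s)-1$ times in that game, so at most 8 times in all. The coloring is proper, and each $u$ with $j_u>0$ sees $j_u$ colors on $S$ in addition to the first $3-j_u$ colors on $N(u)\cap X$. So Painter wins, a contradiction.

Thus $a$ and $c$ have a common neighbor $x$. Suppose that $x$ is not tight. Remove $a$, skipping only $x$, at cost 7, and then clear $v$, $w$, and $c$. Now $\tau(v)=\tau(w)=1$ and $\tau(a)=\tau(c)=2$. The condition of Remark~\ref{rem:closed} can fail only at $x$. But $x$ was full, has been served once, and receives at most two new edges. So the state is closed, a contradiction.

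We have shown that every path on four tight vertices lies on a 5-cycle of tight vertices. By Lemma~\ref{lem:tightnbrs}, every neighbor of such a cycle is tight. It is then an end of a path on four tight vertices, so it also lies on such a cycle. Since $H$ is connected, all its vertices are tight. Hence $H$ is cubic with girth 5 and diameter 2. It is therefore the Petersen graph and is exceptional, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pentagon}
If $abycx$ is a $5$-cycle in which $a,b,c$ are tight and $x$ is not, then $a$ and $c$ are the only tight neighbors of $x$.
\end{lemma}

\begin{proof}
Let $s$ be a third tight neighbor of $x$; it is not on the cycle, by Lemma~\ref{lem:tight}. Remove $a$, skipping only $x$, at cost 7. Then clear $b$, $c$, and $s$ in this order, which is possible because $b$ serves $y$ and $c$ serves $x$. Since $x$ is served twice, it is free in the completion, so the state is closed.
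\end{proof}

\subsection{Ten or more tokens}
In this subsection $k\ge10$, so Lemma~\ref{lem:single} applies to every vertex. It has the following consequences.

\begin{rem}\label{rem:low}
Every vertex has degree at least $k-6$. A vertex of degree at most $k-5$ is full, lies on no triangle, and has at most two common neighbors with any other vertex. A vertex of degree $k-6$ lies on no 4-cycle. A vertex $u$ that is not free has $\sigma(u)\ge2$ unless $k=10$ and $d(u)=4$. In particular, a vertex on a cycle of length at most 4 may be skipped twice.
\end{rem}

Three kinds of vertices will have too little charge. Let $W$ be the set of full vertices $v$ with $d(v)=k-2$ and $q(v)\le1$. Every edge at a vertex of $W$ lies on a triangular face. When $k=10$, let
\begin{itemize}
\item $L$ be the set of vertices of degree 4, together with the vertices of degree 5 that lie on a 4-cycle;
\item $M$ be the set of full vertices of degree 6 that lie on a triangle.
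\end{itemize}
When $k\ge11$, let $L=M=\emptyset$. By Lemma~\ref{lem:single}(a), a vertex $v\in M$ lies on exactly one triangle. Its four neighbors off that triangle are its \emph{outer} neighbors, and none of them has a common neighbor with $v$.

\begin{lemma}\label{lem:W}
The set $W$ is independent.
\end{lemma}

\begin{proof}
Suppose that $v,w\in W$ are adjacent. Each of their neighborhoods has a spanning path with at least eight vertices. So there are paths $wab$ in $N(v)$ and $va'b'$ in $N(w)$. Remove $v$, watching $b'$ and serving $w$ at price 0. Then remove $w$, watching $b$ and serving $v$ at price 0. Both costs are at most $k-1$. Take $T(v)=\set{a,b}$ and $T(w)=\set{a',b'}$. Any vertex skipped twice lies on a triangle.
\end{proof}

\begin{lemma}\label{lem:LM}
Let $k=10$.
\begin{enumerate}
\item[(a)] A vertex of degree at most $5$ has at most one neighbor in $L$.
\item[(b)] No outer neighbor of a vertex of $M$ is in $L\cup M\cup W$.
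\item[(c)] A vertex of degree at most $7$ is an outer neighbor of at most one vertex of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make an observation. Suppose that exactly one vertex $v$ has been removed, and that it served $a\in L$. Then $a$ can be removed legally, serving $v$ and two more neighbors, which we take as $T(a)$. If $d(a)=4$, the cost is at most $3+6$. If $d(a)=5$, take a 4-cycle $ayxz$; here $x\ne v$, since $a$ is on no triangle. Watch $x$, and serve three neighbors that include $v$, $y$, and $z$. The cost is at most $5+1+1+2$.

(a) Suppose that $d(v)\le5$ and that $v$ has neighbors $a,b\in L$. Remove $v$ serving $a$ and $b$, at cost at most 9. Remove $a$ as in the observation. Then remove $b$, serving $v$ and a set $T(b)$ of two more neighbors, at cost at most $4+1+4$. Now $\tau(v)=1$. Since $v$ is on no triangle, a vertex skipped more than once is skipped by just $a$ and $b$, and it lies on a 4-cycle.

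(b) Let $u$ be an outer neighbor of $v\in M$. Since $uv$ is on no triangle, $u\notin W$. Remove $v$ serving $u$, at cost at most 8. If $u\in L$, remove $u$ as in the observation. If $u\in M$, remove $u$ serving $v$, at cost at most 7. For each removed $z\in M$, let $T(z)$ consist of the other two vertices of its triangle. No vertex is skipped twice.

(c) Let $u$ be an outer neighbor of distinct $v,v'\in M$, with $d(u)\le7$. Note that $v$ and $v'$ are nonadjacent. Remove $v$ and $v'$, each serving $u$. Then remove $u$ serving $v$ and $v'$, at cost at most $5+4$. Now $\tau(u)=1$, and we choose $T(v)$ and $T(v')$ as in (b). A vertex skipped more than once is skipped by just $v$ and $v'$, and it lies on a 4-cycle.
\end{proof}

\section{Discharging for Euler genus at most 2}\label{sec:torus}

\begin{proof}[Proof of Theorem~\ref{thm:system}(2)]
Here $k=9$ and $g\le2$. Give each vertex $v$ charge $d(v)-6$ and each face $f$ charge $2\ell(f)-6$. By~\eqref{eq:euler}, the total is at most 0. Each face of length at least 4 applies two rules.
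\begin{enumerate}
\item[(R1)] It gives 1 to each of its corners at a tight vertex.
\item[(R2)] It divides the rest of its charge equally among its other corners.
\end{enumerate}
Each vertex collects the charge given to its corners.

By Lemmas~\ref{lem:tight} and~\ref{lem:path}, every face has a corner at a vertex that is not tight, so all faces end with charge 0. Under (R2), a 4-face gives $\frac12$ to each corner, since it has no tight vertex. A 5-face has at most three tight vertices, so it gives at least $\frac12$, with equality only if it has exactly three. A longer face gives at least 1.

Now consider a vertex $v$. By Lemma~\ref{lem:half}, if $d(v)\le4$ then $v$ is full. If $d(v)\in\set{5,6}$ and $v$ is not full, then $q(v)\ge4$.

\textbf{Case 1:} $d(v)=3$. The vertex is tight and on no triangle, so it ends with charge 0.

\textbf{Case 2:} $d(v)=4$. If $v$ were on a triangle, then it would have at most two tight neighbors. By Lemma~\ref{lem:tightnbrs} it would have none, contrary to Lemma~\ref{lem:single}(a). So $q(v)=4$, and $v$ ends with nonnegative charge. It ends with 0 only if each of its corners receives exactly $\frac12$.

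\textbf{Case 3:} $d(v)=5$. Suppose that $q(v)\le2$. Then $v$ is full, and two consecutive corners at $v$ are triangular. By~\eqref{eq:q}, $v$ has at most one tight neighbor, so by Lemma~\ref{lem:tightnbrs} it has none. This contradicts Lemma~\ref{lem:single}(c). Hence $q(v)\ge3$, and $v$ ends with positive charge.

\textbf{Case 4:} $d(v)\ge6$. The final charge is positive unless $d(v)=6$ and $q(v)=0$. In that case $v$ is full and has no tight neighbor, contrary to Lemma~\ref{lem:single}(c).

\smallskip
Since the total is at most 0, every vertex ends with charge 0. So every vertex is tight or has degree 4, and every corner at a vertex of degree 4 receives $\frac12$.

Suppose that there is a tight vertex. Not all vertices are tight, so some tight vertex $c$ has a neighbor $x$ of degree 4. By Lemma~\ref{lem:tightnbrs}, it has a second such neighbor $y$. The face containing the walk $ycx$ has length at least 5 and gives $\frac12$ to $x$. It is therefore bounded by a 5-cycle $abycx$ with $a$ and $b$ tight. By Lemma~\ref{lem:pentagon}, $x$ has exactly two tight neighbors, contrary to Lemma~\ref{lem:tightnbrs}.

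Hence $H$ is 4-regular and triangle-free, and all its faces have length 4. Let $C$ be the boundary of a face. By Lemma~\ref{lem:single}(b), opposite vertices of $C$ have no third common neighbor, so each vertex off $C$ has at most one neighbor on $C$. Remove the vertices of $C$, each serving its two neighbors on $C$ at cost at most 8. Now $\tau=1$ on $C$, so the state is closed. An exceptional component of the completion would be joined to $C$ by ten edges, but only eight edges leave $C$. By Lemma~\ref{lem:closed} the state is winnable, a contradiction.
\end{proof}

\section{General surfaces}\label{sec:general}

In this section $k\ge\max\{10,h(g)\}$. The total charge may now be positive, so it is not enough to make every charge nonnegative. We show instead that each vertex has nearly the charge $k-6$ of a vertex of $K_{k+1}$. This makes $H$ so small that we can remove vertices until only $k$ remain.

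Give each vertex $v$ charge $d(v)-6$, and let each face $f$ give $2-6/\ell(f)$ to each of its corners. Let $c(v)$ be the resulting charge of $v$. A corner receives $\frac12$ in a 4-face and at least $\frac45$ in a longer face, so $c(v)\ge d(v)-6+q(v)/2$. From~\eqref{eq:euler} and $k\ge h(g)$ we get
\begin{equation}\label{eq:total}
\sum_vc(v)\le6(g-2)<(k+1)(k-6).
\end{equation}
When $k=10$ we have $g\le9$, so the total is at most 42.

\begin{lemma}\label{lem:charge}
Let $v$ be a vertex of degree $d$.
\begin{enumerate}
\item[(a)] If $d\ge k-4$ and $v\notin M\cup W$, then $c(v)\ge k-7$. If $v\in W$, then $c(v)\ge k-8$. If $v\in M$, then $c(v)\ge\frac52$.
\item[(b)] If $d\le k-5$, then $c(v)\ge\frac32d-6$. If also $v$ is on no $4$-cycle, then $c(v)\ge\frac95d-6$.
\end{enumerate}
In particular, $c(v)\ge k-8$ for all $v\notin L$.
\end{lemma}

\begin{proof}
Part (b) follows from Remark~\ref{rem:low}. In (a) we may assume $d\le k-2$, so $v$ is not free.

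Suppose that $v$ is half. If $d\ge k-3$, then $q(v)\ge4$ by Lemma~\ref{lem:half}, which suffices. If $d=k-4$, then $q(v)\ge5$. By Lemma~\ref{lem:single}(b), two real neighbors of $v$ have no other common neighbor. So the corners between two real edges, of which there are at least two, lie in faces of length at least 5. Thus $c(v)\ge k-10+3\cdot\frac12+2\cdot\frac45>k-7$.

Suppose that $v$ is full. If $d=k-2$, the claim follows from the definition of $W$. If $d=k-3$, then by Lemma~\ref{lem:single}(c) no two consecutive corners are triangular, so $q(v)\ge4$. If $d=k-4$, then $v$ has at most two cheap neighbors, so $q(v)\ge d-1$. This gives $q(v)\ge5$, and $q(v)\ge6$ unless $v\in M$.

For the last assertion, note that a vertex outside $L$ is on no 4-cycle if $d=k-6$, or if $k=10$ and $d=5$.
\end{proof}

Now let each vertex of $M$ take $\frac1{10}$ from each of its outer neighbors, and call the resulting charge $c^*$. When $k\ge11$, we have $c^*=c$.

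\begin{lemma}\label{lem:cstar}
Let $k=10$. Then $c^*(v)\ge2.9$ for $v\notin L\cup W$, and $c^*(v)\ge2$ for $v\in W$. For $v\in L$, we have $c^*(v)\ge1.5$ if $d(v)=5$, and $c^*(v)\ge1.2$ if $d(v)=4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LM}(b), the vertices of $L\cup M\cup W$ lose nothing, and each vertex of $M$ gains $0.4$. For these vertices, apply Lemma~\ref{lem:charge}. Any other vertex $v$ has $c(v)\ge3$. Suppose that it gives charge to $m$ vertices. If $m\le1$, we are done. If $m\ge2$, then $d(v)\ge8$ by Lemma~\ref{lem:LM}(c), and $q(v)\ge\max\{3,m\}$ by~\eqref{eq:q}. So $c^*(v)\ge2+0.4\,q(v)>3$.
\end{proof}

\begin{lemma}\label{lem:noL}
The set $L$ is empty.
\end{lemma}

\begin{proof}
Suppose not, so $k=10$. Let $Y=V(H)-L$.

\textbf{Step 1:} $|Y|\ge11$. Since states with at most ten vertices are winnable, it suffices to remove all of $L$ legally. Fix an order on $L$. Only a vertex $u$ with $|N_R(u)\cap Y|<\rho(u)$ needs to be served. By Lemma~\ref{lem:LM}(a), such a vertex has degree at least 6, so $|N_R(u)|\ge2\rho(u)$.

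If $N_R(u)\cap Y=\emptyset$, reserve for $u$ its last real neighbor in the order; that neighbor will serve $u$ at price 0. Let $y=\max\{1,|N_R(u)\cap Y|\}$. Then $u$ must choose $\rho(u)-y$ further vertices to serve it. Its \emph{candidates} are its real neighbors in $L$ other than the reserved one, and there are at least $2\rho(u)-y$ of them. Since $\rho(u)\le3y$,
\[ \rho(u)-y\le\tfrac25\,(2\rho(u)-y). \]
Each vertex of $L$ is a candidate for at most five vertices. So for any set of vertices $u$, the total number of choices to be made is at most twice the number of their candidates. By Hall's Theorem, the choices can be made so that each vertex of $L$ is chosen at most twice.

Remove the vertices of $L$ in order, each serving the vertices that chose or reserved it. Every cost is at most $5+4$.

\textbf{Step 2:} $|Y-W|\ge11$. By Step 1, we may assume that there is some $w\in W$. Its eight neighbors lie on triangles, so by Remark~\ref{rem:low} and Lemma~\ref{lem:W} they are in $Y-W$. By Remark~\ref{rem:low}, each $v\in L$ has no neighbor in $W$ and has at least three neighbors outside $N(w)$. Fix $v\in L$. If none of these neighbors is in $L$, we are done. Otherwise $v$ has a neighbor $v'\in L$. By Lemma~\ref{lem:LM}(a), each of $v$ and $v'$ has two neighbors in $Y-W-N(w)$. These four vertices are distinct, since $v$ is on no triangle.

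\textbf{Step 3:} the total charge exceeds 42. Suppose first that some vertex $v$ has degree 4. It lies on no cycle of length at most 4, and at least three of its neighbors have degree at least 5. Hence $n\ge1+4+3\cdot5=20$. By Step 2 and Lemma~\ref{lem:cstar}, the total charge is at least $11\cdot2.9+9\cdot1.2=42.7$.

Otherwise $H$ has minimum degree 5. Take $v\in L$, and let each vertex at distance 2 from $v$ divide a unit weight equally among its neighbors in $N(v)$. There are at most two such neighbors, and $N(v)$ is independent. So a neighbor of $v$ of degree at least 6 receives at least $\frac52$. A neighbor of degree 5 outside $L$ lies on no 4-cycle, so it receives 4. At most one neighbor is in $L$, and it receives at least 2. Thus at least 12 vertices are at distance 2 from $v$, and $n\ge18$. The total charge is at least $11\cdot2.9+7\cdot1.5=42.4$.

Both cases contradict~\eqref{eq:total}.
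\end{proof}

\begin{lemma}\label{lem:surplus}
If $u$ is not free, then $\sigma(u)\ge3$, and $u$ has at most $\sigma(u)$ neighbors in $W$. If moreover $\sigma(u)=3$, then $u$ has at most one neighbor in $W$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:charge} and~\ref{lem:noL}, every vertex has $c(v)\ge k-8$. So~\eqref{eq:total} gives $n<k+3+18/(k-8)$. Thus $n\le21$ if $k=10$, and $n\le k+8$ if $k\ge11$.

Let $v$ have minimum degree $\delta$, and suppose that $\delta\le k-5$. Note that $\delta\ge\max\{5,k-6\}$. If $v$ is on no 4-cycle, then $n\ge1+\delta^2$, which is too large. Otherwise $k\ge11$ and $\delta=k-5$. Remark~\ref{rem:low} then gives $n\ge1+\delta+\delta(\delta-1)/2\ge k+11$, again too large. Hence $\delta\ge k-4$.

A half vertex of degree $k-4$ would have four pairwise nonadjacent real neighbors, no two of which have another common neighbor. This would give $n\ge1+4(k-4)$, which is also too large. So half vertices have degree at least $k-3$, and $\sigma(u)\ge3$ follows.

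Each edge $uw$ with $w\in W$ is real and lies on a triangular face $uwz$, where $z\notin W$ by Lemma~\ref{lem:W}. For fixed $u$, each $z$ arises from at most two vertices $w$.

Suppose that $u$ is full. If $d(u)\ge7$, then $u$ has at least $d(u)/3>2$ neighbors outside $W$, as required. If $d(u)=6$, then $u$ has at most two cheap neighbors. Since $w$ and $z$ are both cheap, $u$ has at most one neighbor in $W$.

Suppose that $u$ is half. Then each edge $uz$ is virtual, so $u$ has at most four neighbors in $W$. If $\sigma(u)=3$, then $d(u)\le7$, so $u$ has at most one cheap neighbor and hence at most one neighbor in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}(1)]
For $X\subseteq V(H)$, let $\tau_X(u)=\min\{\rho(u),|N_R(u)\cap X|\}$. By Lemma~\ref{lem:surplus}, we can remove all vertices of $W$ without serving any vertex, each at cost $k-2$. So $(X,\tau_X)$ is not winnable when $X=V(H)-W$. Choose a minimal set $X\subseteq V(H)-W$ such that $(X,\tau_X)$ is not winnable, and let $Z=V(H)-X$. Note that $|X|\ge k+1$.

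Call a vertex $u$ \emph{saturated} if it is not free and $|N_R(u)\cap X|\le\rho(u)$. Removing $v\in X$ serving exactly its saturated real neighbors leads to $(X-v,\tau_{X-v})$. By the choice of $X$, every such removal costs at least $k$.

We claim that no vertex $z\in Z$ is saturated. Otherwise $z$ has at least $\sigma(z)\ge3$ neighbors in $Z$. If $k\ge11$, then every vertex of $X$ has charge at least $k-7$, since the proof of Lemma~\ref{lem:surplus} gave $\delta\ge k-4$. The total charge is then at least
\[ (k+1)(k-7)+4(k-8)\ge(k+1)(k-6), \]
contrary to~\eqref{eq:total}.

If $k=10$, then the sum of $c^*$ over $Z$ is at most $42-11\cdot2.9=10.1$. When $\sigma(z)\ge4$, the set $Z$ has at least five vertices, and by Lemma~\ref{lem:W} not all are in $W$. So the sum is at least $2.9+4\cdot2=10.9$. When $\sigma(z)=3$, we have $z\notin W$, and at most one neighbor of $z$ is in $W$. So the sum is at least $3\cdot2.9+2=10.7$. This proves the claim.

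Suppose that some $v\in X$ is saturated. By the claim, its removal serves only vertices of $N_R(v)\cap X$. The cost is at most $3+6$ if $v$ is full and at most $4+4$ if $v$ is half, a contradiction.

So no vertex is saturated, and the cost of removing $v\in X$ is just its degree in $H[X]$. Hence $H[X]$ has minimum degree at least $k$. Euler's formula now gives
\[ (k+1)(k-6)\le2|E(H[X])|-6|X|\le6(g-2), \]
contrary to~\eqref{eq:total}.
\end{proof}

\section{Planar graphs}\label{sec:plane}

Thomassen~\cite{thomassen} colors the square of a cubic planar graph by splitting the vertices into two classes with disjoint palettes and applying the Four Color Theorem to one class. We borrow this plan. When both classes may use four colors, a maximum cut gives a suitable split, whatever the degrees are.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Partition $V(G)$ into $V_1$ and $V_2$ so that the number of edges between the parts is maximum. Let $a(v)$ be the number of neighbors of $v$ in the part not containing $v$. Moving $v$ does not enlarge the cut, so $a(v)\ge d(v)/2$. Choose a set $T(v)$ of $\min\{3,a(v)\}$ of these neighbors.

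For $i\in\set{1,2}$, form $G_i$ from $G[V_i]$ by making $T(v)$ a clique for every $v\notin V_i$. To see that $G_i$ is planar, take the subgraph of $G$ consisting of $G[V_i]$ and the edges from each $v\notin V_i$ to $T(v)$. In this subgraph the vertices outside $V_i$ are pairwise nonadjacent and have degree at most 3. Each can be deleted, or replaced by an edge or a triangle, without creating crossings.

By the Four Color Theorem~\cite{AH}, we can properly color $G_1$ from $\set{1,2,3,4}$ and $G_2$ from $\set{5,6,7,8}$. Together these give a proper coloring of $G$ in which each $T(v)$ has distinct colors. If $a(v)\ge3$ or $a(v)=d(v)$, then $T(v)$ already has $\min\{3,d(v)\}$ colors. Otherwise $v$ has a neighbor in its own part, whose color is not on $T(v)$, so $v$ sees at least $a(v)+1$ colors. This suffices, since either $a(v)=2$, or $a(v)=1$ and $d(v)=2$.
\end{proof}

\section{Concluding Remarks}

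The sphere is now the only surface for which the maxima of the 3-dynamic parameters are unknown. There is a planar graph with $\chi_3(G)=7$, obtained from $K_4$ by subdividing the three edges at one vertex (see~\cite{LMRW}). So over planar graphs, Theorems~\ref{thm:torus} and~\ref{thm:plane} give
\[ 7\le\max\chi_3(G)\le8\qquad\text{and}\qquad7\le\max\ch_3(G)\le\max\xp_3(G)\le9. \]
The proof of Theorem~\ref{thm:plane} uses two disjoint palettes, so it does not extend to lists.

\begin{question}
Is every planar graph $3$-dynamically $7$-colorable? Is every planar graph $3$-dynamically $8$-paintable?
\end{question}

When $g\ge7$ we have $h(g)\ge10$, so excluding the Petersen graph cannot improve Theorem~\ref{thm:main}. Together with Theorem~\ref{thm:torus}, this leaves four values of $g$.

\begin{question}
For $3\le g\le6$, is every connected graph of Euler genus $g$ $3$-dynamically $9$-paintable?
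\end{question}

\end{document}
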